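\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\head}{\mathit{head}}
\newcommand{\run}{\mathit{run}}

\title{Space-Efficient DFS:\\ Linear Time with a Linear Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that $O(n+m)$ time and $O(n)$ bits of working memory suffice
for a depth-first search (DFS) of a directed or undirected graph with $n$
vertices and $m$ edges, given by read-only adjacency arrays. This
strengthens, with a simpler proof, Hagerup's bounds of $O(n+m\log^* n)$
time with $O(n)$ bits and of $O(n+m)$ time with $O(n\log^{(k)} n)$ or
$O(n\log\log(4+m/n))$ bits. The algorithm is deterministic. It consists of
one short recursive procedure that operates on plain arrays and on
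sequentially read lists of integers.
\end{abstract}

\section{Introduction and Related Work}

The textbook implementation of depth-first search~\cite{Tar72} takes
$O(n+m)$ time on a graph with $n$ vertices and $m$ edges. One bit per
vertex tells it which vertices are still \emph{white}, i.e., undiscovered.
Its stack, however, can grow to $\Theta(n\log n)$ bits. (Logarithms are to
base~2.) A series of papers has asked how fast the search can be if only
$O(n)$ bits are available.

Asano et al.~\cite{Asa14} achieved $O((n+m)\log n)$ time by discarding
parts of the stack and recomputing them on demand. Elmasry, Hagerup and
Kammer~\cite{EHK15} sped up the recomputation by labeling each vertex with
its approximate depth and its approximate progress through its adjacency
array. They obtained $O((n+m)\log\log n)$ time with $O(n)$ bits, or linear
time with $O(n\log\log n)$ bits. Linear time is also possible with
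$O(n+m)$ bits~\cite{BCRS16,KKL16}. In Hagerup's terminology, the latter
space bound is \emph{density-dependent}, whereas a bound in terms of $n$
alone is \emph{density-independent}.

Hagerup~\cite[Theorem~5.4]{Hag18} reduced the time for $O(n)$ bits to
$O(n+m\log^* n)$. He also reached linear time with $O(n\log^{(k)} n)$ bits,
for every fixed $k\ge1$, and with $O(n\log\log(4+m/n))$
bits~\cite[Theorems~5.5 and~5.1]{Hag18}. Here $\log^{(k)}$ is the $k$th
iterate of the logarithm. His $O(n)$-bit algorithm cuts the stack into
stripes of $O(\log^* n)$ different sizes, whose splits and joins are
analyzed with a potential function. The vertex labels change in length and
are kept in a purpose-built dynamic array with its own garbage collection.

Choudhari, Gupta and Sharma~\cite{CGS18} obtained $O(m+n\log^* n)$ time
with high probability, using a hierarchy of randomized succinct
dictionaries and of degree classes. To the best of our recollection, the
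journal version~\cite{Hag20} of~\cite{Hag18} states a comparable bound of
$O(n+m+\min\{n,m\}\log^* n)$. A recent paper on separable
graphs~\cite{EKM25} still cites Hagerup's algorithm as the state of the
art for general graphs, and we know of no earlier proof that the
$\log^* n$ factor can be removed.

\section{New Results and Techniques}

We prove that a DFS needs only $O(n+m)$ time and $O(n)$ bits
(Theorem~\ref{thm:main}). The three theorems of Hagerup quoted above are
immediate consequences. We assume less about the input than~\cite{Hag18}
does, since we need neither in-adjacency arrays nor cross links. The other
results of~\cite{Hag18}, on constant factors in density-dependent bounds
and on applications to connectivity problems, are not treated here.

As in~\cite{Hag18,CGS18}, the stack is cut into pieces that become shorter,
and are described more precisely, towards the top. Three choices make the
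proof short.

First, \emph{no labels are attached to vertices}. A piece is stored as two
compressed lists, which give its vertex set and its rounded positions in
the adjacency arrays. The lists are only read from beginning to end and
are rebuilt from scratch when the piece changes. Hence no dictionary or
dynamic array is needed.

Second, \emph{pieces are rebuilt on a fixed schedule}. To execute $k$ steps
of the DFS, we twice detach the top $k/2$ stack entries, execute $k/2$
steps on them recursively, and put the result back. Geometric sums then
take the place of the potential function.

Third, \emph{the recursion stops at depth about $\log(m/n)$}. At that depth
the top piece is short enough for an exact, density-dependent
representation to fit in $O(n)$ bits. There are only $O(1+m/n)$ recursive
calls, so each of them can afford to sweep over all $n$ vertices. This is
what makes the naive rebuilding, and the whole algorithm, run in linear
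time.

Several ingredients are borrowed. Lemma~\ref{lem:first} is the restoration
principle of~\cite{Asa14,EHK15}. Rounded positions come
from~\cite{EHK15}, rounding to a multiple of about $m/n$
from~\cite{Hag18}, and refining the rounding from level to level
from~\cite{CGS18}. An exact density-dependent encoding of the top of the
stack is used in~\cite[Theorem~5.1]{Hag18}. The buffering in
Lemma~\ref{lem:stack} is a standard device (see, e.g.,~\cite{BKLSS15}), and
the schedule resembles that of the oblivious tape simulation of Pippenger
and Fischer~\cite{PF79}. Everything that we use is proved below.

\section{Preliminaries}

The model is a word RAM with words of $\Theta(\log n)$ bits and a read-only
input. The input graph has vertex set $\{1,\ldots,n\}$ and, as
in~\cite{Hag18}, no parallel edges. In constant time we can obtain the
(out)degree $\deg(u)$ of a vertex $u$ and its (out)neighbors $\head(u,i)$,
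for $0\le i<\deg(u)$. We call the pair $(u,i)$ an \emph{arc} with
\emph{tail} $u$, \emph{index} $i$ and \emph{head} $\head(u,i)$. An
undirected edge thus gives rise to two arcs. To treat all DFS trees alike,
we add a virtual vertex $0$ with $\deg(0)=n$ and $\head(0,i)=i+1$. The
total number $M$ of arcs can be computed in $O(n)$ time and satisfies
$M\le n+2m$ and $M\le n(n+1)$.

The usual (lexicographic) DFS keeps a stack $S$ of arcs, a current vertex
$u$ and an index $i$. Initially $S$ is empty, $u=i=0$, and the vertices
$1,\ldots,n$ are white. One \emph{step} of the DFS is the following.
\begin{tabbing}
\qquad\=\kill
\>\textbf{while} $i<\deg(u)$ and $\head(u,i)$ is not white \textbf{do} $i:=i+1$;\\
\>\textbf{if} $i<\deg(u)$ \=\textbf{then} \=push $(u,i)$; $u:=\head(u,i)$;
   make $u$ nonwhite; $i:=0$\\
\>\>\textbf{else}\>$(u,i):=\text{pop}$; $i:=i+1$.
\end{tabbing}
Each of the vertices $1,\ldots,n$ is entered by one push and left by one
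pop. The search is therefore complete after $2n$ steps, and we let any
further steps do nothing. Apart from the stack, it uses $O(n+m)$ time and
$O(n)$ bits. Our algorithm executes exactly these steps, once each and in
order, so that an application can attach to them whatever processing of
vertices and edges it needs. Only the representation of $S$ changes.

A \emph{segment} is a contiguous part of $S$. Its arcs form a simple path,
so there are at most $n$ of them and their indices sum to at most~$M$. To
\emph{list} a segment is to produce its arcs one at a time, from bottom to
top.

\begin{lemma}\label{lem:first}
Let $(u_1,i_1),\ldots,(u_r,i_r)$ be a segment, from bottom to top, with
heads $w_1,\ldots,w_r$. For each $t$, $i_t$ is the smallest $i$ with
$\head(u_t,i)\in\{w_t,\ldots,w_r\}$.
\end{lemma}

\begin{proof}
Just before $(u_t,i_t)$ was pushed, $w_t,\ldots,w_r$ were all white. The
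search had already moved past every arc $(u_t,i)$ with $i<i_t$, and it
moves past an arc only when the head of that arc is not white.
\end{proof}

\begin{lemma}\label{lem:code}
A list of at most $k$ integers in $\{0,\ldots,n\}$ with sum at most $s$ can
be coded in $O(k\log(2+s/k))$ bits so that appending a number, or reading
the next number in a forward scan, takes constant time.
\end{lemma}

\begin{proof}
Use Elias's $\gamma$-code~\cite{Eli75}: write $x$ as
$\lfloor\log(x+1)\rfloor$ zeros followed by the binary representation of
$x+1$. Padding the list with zeros to length $k$ and using the concavity of
$\log$, we see that the total length is at most $k+2k\log(1+s/k)$. A code
word is written or read with a constant number of shifts, masks and
evaluations of $\lfloor\log\rfloor$. The latter function is looked up, half
of the argument at a time, in one global table of $O(\sqrt n)$ words that
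is computed in $O(n)$ time.
\end{proof}

\section{A Density-Dependent Stack}

The steps of the DFS will operate on the following exact representation of
the topmost segment.

\begin{lemma}\label{lem:stack}
An initially empty segment that never has more than $k$ arcs can be
maintained in $O(n+k\log(2+M/k))$ bits so that a push or a pop takes
constant amortized time and the segment can be listed in $O(n)$ time.
\end{lemma}

\begin{proof}
Let $b=\lceil\log(n+1)\rceil$. Keep up to $2b$ topmost arcs explicitly in a
buffer, and divide the arcs below them into \emph{chunks} of $b$ arcs. The
indices of all arcs in chunks form one list, coded as in
Lemma~\ref{lem:code}, of $O(k\log(2+M/k))$ bits. For each of the at most
$n/b$ chunks, an array records the tail of its first arc and the bit
position at which its indices begin. The array and the buffer take
$O((n/b)b+b^2)=O(n)$ bits. Since the head of each arc is the tail of the
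next, a chunk can be decoded in $O(b)$ time. This provides the listing.

Pushes and pops act on the buffer. When a push fills it, its lower $b$ arcs
become a new chunk. When a pop finds it empty, the top chunk is first
decoded into the buffer and cut off the list. Either event takes $O(b)$
time and leaves $b$ arcs in the buffer, so consecutive events are at least
$b$ operations apart.
\end{proof}

\section{The Density-Independent Bound}

Segments below the topmost one need not support pushes and pops. For them
we use a smaller representation, called a \emph{sketch}, in which the
indices are rounded down to multiples of a \emph{grain}~$g$.

\begin{lemma}\label{lem:sketch}
For all integers $k,g\ge1$, a segment of at most $k$ arcs has a sketch of
\[
  O\Bigl(k\log\Bigl(2+\frac{n+M/g}{k}\Bigr)+\log n\Bigr)
\]
bits. The sketch can be built from a listing of the segment in $O(n)$ time,
and the segment can be listed from the sketch in $O(n+kg)$ time. Both
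operations use $O(n)$ bits of scratch space.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:first} and let $W=\{w_1,\ldots,w_r\}$.
The sketch consists of $r$, of $u_1$ (if $r>0$), and of two lists coded as
in Lemma~\ref{lem:code}:
\begin{itemize}
\item[(a)] the numbers $q_t=\lfloor i_t/g\rfloor$, for $t=1,\ldots,r$,
  whose sum is at most $M/g$;
\item[(b)] the differences between consecutive elements of $W\cup\{0\}$ in
  sorted order, whose sum is at most $n$.
\end{itemize}
This gives the space bound. To build the sketch, write list~(a) as the arcs
arrive and mark their heads in a freshly cleared array of $n$ bits. Then
sweep over the array to write list~(b).

To list the segment, first use list~(b) to mark exactly the vertices of $W$
in an array of $n$ bits. Then, for $t=1,\ldots,r$, read $q_t$ and scan the
arcs of $u_t$ from index $gq_t$ onwards until one with a marked head is
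found. Report this arc, unmark its head, and take that head as $u_{t+1}$.
By induction, the marked vertices at the start of iteration $t$ are
$w_t,\ldots,w_r$. Since $gq_t\le i_t<gq_t+g$, Lemma~\ref{lem:first} shows
that the scan stops at $i_t$, after at most $g$ probes.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that performs a DFS of any directed or
undirected graph with $n$ vertices and $m$ edges in $O(n+m)$ time and with
$O(n)$ bits of working memory.
\end{theorem}

\begin{proof}
Let $N$ be the smallest power of 2 with $N\ge2n$, and let $D=2^L$ for the
smallest integer $L\ge0$ with $2^LN\ge M$. Then $N=O(n)$ and
$ND\le\max\{N,2M\}=O(n+m)$. Moreover, $D\le N$ because $M\le N^2$. For
$j=0,\ldots,L$ define the positive integers
\[
  k_j=N/2^j\qquad\text{and}\qquad g_j=D/2^j .
\]
We store $S$ as a concatenation $A_0A_1\cdots A_L$, from bottom to top, of
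initially empty segments. For $j<L$, $A_j$ is kept as a sketch with grain
$g_j$, while $A_L$ is kept according to Lemma~\ref{lem:stack}. The
algorithm is the call $\run(0)$ of the procedure in Fig.~\ref{fig:run}.

\begin{figure}[ht]
\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
\>$\run(j)$:\\
\>\>\textbf{if} $j=L$ \textbf{then} execute the next $k_L$ steps of the DFS
   with $A_L$ as the stack\\
\>\>\textbf{else repeat twice}\\
\>\>\>move the top $\min\{k_{j+1},|A_j|\}$ arcs of $A_j$ to $A_{j+1}$;\\
\>\>\>$\run(j+1)$;\\
\>\>\>move all arcs of $A_{j+1}$ to the top of $A_j$.
\end{tabbing}
\caption{The algorithm of Theorem~\ref{thm:main}. Moves preserve the order
of the arcs.}
\label{fig:run}
\end{figure}

Each move simply rebuilds the segments involved. For the first move, list
$A_j$, feeding the lower arcs into a new $A_j$ and the remaining arcs into
a new $A_{j+1}$. For the second, list $A_j$ and then $A_{j+1}$, feeding all
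arcs into a new $A_j$, and reset $A_{j+1}$ to empty. A new $A_L$ is built
by pushes. Arcs are consumed as they are produced, so a listing is never
stored.

\medskip\noindent\emph{Correctness.}
Say that a call $\run(j)$ is \emph{proper} if, when it begins,
$S=A_0\cdots A_j$, $|A_j|\le k_j$, and none of the next $k_j$ steps of the
DFS pops an arc of $A_0\cdots A_{j-1}$. We show by downward induction on
$j$ that a proper call executes exactly these $k_j$ steps, makes only
proper recursive calls, and ends with $S=A_0\cdots A_j$ and with
$A_{j+1},\ldots,A_L$ empty.

For $j=L$ this is clear. For $j<L$, consider the two rounds in turn. The
$k_{j+1}$ steps due in a round are among the $k_j=2k_{j+1}$ steps of the
call, so they pop no arc of $A_0\cdots A_{j-1}$. Nor do they pop an arc
that the first move has left in $A_j$, because either no arc is left there
or $k_{j+1}$ arcs lie above $A_j$. The recursive call is therefore proper
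and executes these steps, after which the second move restores
$S=A_0\cdots A_j$. This proves the claim. The call $\run(0)$ is proper and
$k_0\ge2n$, so it carries out the entire DFS.

\medskip\noindent\emph{Space.}
A call $\run(j)$ begins with at most $k_j$ arcs in $A_j$, and its steps push
at most $k_j$ more. Hence $|A_j|\le2k_j$ at all times. Since $n\le N$ and
$M\le ND$,
\[
  \frac{n+M/g_j}{2k_j}\le\frac{N+2^jN}{2N/2^j}\le4^j .
\]
By Lemma~\ref{lem:sketch}, $A_j$ takes $O((j+1)N/2^j+\log n)$ bits for
$j<L$. By Lemma~\ref{lem:stack} and $g_L=1$, $A_L$ takes
$O(n+(L+1)N/2^L)=O(N)$ bits. We reserve for each $j$ a fixed area large
enough for an old and a new copy of $A_j$ and for the $O(1)$ words of a
call $\run(j)$. All moves share the same $O(n)$ bits of scratch space. As
$L\le\log N$, the total number of bits is
\[
  O\Bigl(N+\log^2N+N\sum_{j\ge0}\frac{j+1}{2^j}\Bigr)=O(n).
\]

\medskip\noindent\emph{Time.}
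The steps of the DFS, including their operations on $A_L$, take $O(n+m)$
time altogether. For $j<L$ there are $2^j$ calls $\run(j)$. Each makes four
moves, and by Lemmas~\ref{lem:stack} and~\ref{lem:sketch} each of these
takes $O(n+k_jg_j)=O(N+ND/4^j)$ time. All moves together therefore take
time
\[
  O\Bigl(\,\sum_{j=0}^{L-1}\Bigl(2^jN+\frac{ND}{2^j}\Bigr)\Bigr)
  =O(ND)=O(n+m).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asa14}
T.~Asano, T.~Izumi, M.~Kiyomi, M.~Konagaya, H.~Ono, Y.~Otachi,
P.~Schweitzer, J.~Tarui and R.~Uehara.
Depth-first search using $O(n)$ bits.
In \emph{Proc.\ ISAAC 2014}, pp.~553--564.

\bibitem{BCRS16}
N.~Banerjee, S.~Chakraborty, V.~Raman and S.~R. Satti.
Improved space efficient linear time algorithms for BFS, DFS and
applications. arXiv:1606.04718, 2016.

\bibitem{BKLSS15}
L.~Barba, M.~Korman, S.~Langerman, K.~Sadakane and R.~Silveira.
Space-time trade-offs for stack-based algorithms. arXiv:1208.3663, 2012.

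\bibitem{CGS18}
J.~Choudhari, M.~Gupta and S.~Sharma.
Nearly optimal space efficient algorithm for depth first search.
arXiv:1810.07259, 2018.

\bibitem{EKM25}
M.~Elberfeld, F.~Kammer and J.~Meintrup.
Space-efficient depth-first search via augmented succinct graph encodings.
In \emph{Proc.\ ISAAC 2025}, LIPIcs 359, article~29. arXiv:2504.19547.

\bibitem{Eli75}
P.~Elias.
Universal codeword sets and representations of the integers.
\emph{IEEE Trans.\ Inform.\ Theory} 21 (1975), 194--203.

\bibitem{EHK15}
A.~Elmasry, T.~Hagerup and F.~Kammer.
Space-efficient basic graph algorithms.
In \emph{Proc.\ STACS 2015}, LIPIcs 30, pp.~288--301.

\bibitem{Hag18}
T.~Hagerup.
Space-efficient DFS and applications: Simpler, leaner, faster.
arXiv:1805.11864, 2018.

\bibitem{Hag20}
T.~Hagerup.
Space-efficient DFS and applications to connectivity problems: Simpler,
leaner, faster. \emph{Algorithmica} 82 (2020), 1033--1056.

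\bibitem{KKL16}
F.~Kammer, D.~Kratsch and M.~Laudahn.
Space-efficient biconnected components and recognition of outerplanar
graphs. In \emph{Proc.\ MFCS 2016}.

\bibitem{PF79}
N.~Pippenger and M.~J. Fischer.
Relations among complexity measures.
\emph{J.~ACM} 26 (1979), 361--381.

\bibitem{Tar72}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM J.\ Comput.} 1 (1972), 146--160.

\end{thebibliography}

\end{document}
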